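\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\SC}{\textup{(SC)}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

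\begin{document}
\title{The Spectral Radical and the Dixmier--Saito Theorem\\ for Banach--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a Banach--Lie algebra whose adjoint operators have no nonzero imaginary spectral values belongs to a Lie group whose exponential map is a diffeomorphism. This is known for solvable and for quasinilpotent Lie algebras. We show that the answer does not change if one divides out the ideal along which the spectral radius of the adjoint operators is constant. The proof combines a Lax equation with the Baker--Campbell--Dynkin--Hausdorff formula for the product integral, and removes the smallness condition in this formula by a scaling parameter and Hartogs' lemma. We obtain the Dixmier--Saito theorem for all closed Lie algebras of compact operators, for all closed Lie subalgebras of Banach algebras with finite-dimensional irreducible representations, and whenever the spectral radius is uniformly continuous. The general problem is reduced to the case in which the above ideal vanishes; that case remains open. We also prove that every Banach algebra has a largest Engel ideal, which answers a question of Shulman and Turovskii.
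\end{abstract}

\tableofcontents

\section{Introduction}
We study the question of when the exponential map of a Banach--Lie group is a global diffeomorphism. By the theorem of Dixmier and Saito \cite{DIX,SAI}, this holds for a simply connected finite-dimensional Lie group as soon as the differential of the exponential map is invertible everywhere. The classical proofs use induction on the dimension. We work instead with the differential equation for the logarithm of a product integral, and with the subharmonicity of the spectral radius.

Explicitly, let $\mg$ be a real Banach--Lie algebra with complexification $\mg_\CC$. For $Z\in\mg_\CC$, we denote the spectrum of $\ad_Z\colon\mg_\CC\to\mg_\CC$ by $\sigma(Z)$, and its spectral radius by $r(Z)$.
\begin{itemize}
\item We say that $\mg$ is \emph{exponential} if it is the Lie algebra of a Banach--Lie group $G$ for which $\exp\colon\mg\to G$ is a diffeomorphism.
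\item We say that $\mg$ satisfies the \emph{spectral condition} if
\begin{equation}
\sigma(X)\cap i\RR\subseteq\{0\}\qquad\quad\forall\, X\in\mg. \tag{SC}
\end{equation}
\item We say that $\mg$ is \emph{quasinilpotent} if $r$ vanishes on $\mg$.
\end{itemize}
Condition \SC\ expresses that the differential of the exponential map is invertible everywhere, so it is necessary for exponentiality. The Dixmier--Saito problem asks whether it is sufficient; confer Sect.~15.8 in \cite{GN}, and Chapter~IV in \cite{NEEB} for the background. The existence of $G$ is part of the question, because a Banach--Lie algebra need not belong to any Lie group. The closest earlier results are the following:
\begin{itemize}
\item Wojty\'nski \cite{WOJ} proved that the Baker--Campbell--Dynkin--Hausdorff series (BCDH series) of a quasinilpotent complex Banach--Lie algebra converges everywhere.
\item Gl\"ockner and Neeb proved that a solvable Banach--Lie algebra is exponential if and only if it satisfies \SC, confer Theorem~15.8.10 in \cite{GN}.
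\item Outside the Banach setting, Hofmann and Neeb \cite{HN} proved this equivalence for pro-Lie algebras.
\end{itemize}
In infinite dimensions, \SC\ implies neither solvability nor quasinilpotency, even for Lie algebras of triangular operators (Example~\ref{ex:volterra}). We therefore replace the nilradical by the \emph{spectral radical}
\begin{equation}\label{eq:rad}
\ms(\mg):=\{V\in\mg \mid r(X+tV)=r(X)\ \text{ for all }X\in\mg,\ t\in\RR\}.
\end{equation}
This is a closed ideal that contains every abelian ideal. It equals $\mg$ if $\mg$ is quasinilpotent. Our main result reads as follows.

\begin{theorem}\label{thm:red}
Let $\mg$ be a real Banach--Lie algebra that satisfies \SC.
\begin{enumerate}
\item[1)] $\mg$ is exponential if and only if $\mg/\ms(\mg)$ is exponential.
\item[2)] If $\mg$ is not exponential, then it has a quotient $\mh$ by a closed ideal, such that $\mh$ satisfies \SC, is not exponential, and has $\ms(\mh)=\{0\}$.
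\end{enumerate}
\end{theorem}

\noindent
This settles the Dixmier--Saito problem for the following classes.

\begin{theorem}\label{thm:classes}
In each of the following situations, a real Banach--Lie algebra $\mg$ is exponential if and only if it satisfies \SC:
\begin{enumerate}
\item[(a)] Every nonzero quotient of $\mg$ by a closed ideal is quasinilpotent or has a nonzero abelian ideal.
\item[(b)] The function $r$ is uniformly continuous on $\mg$ (for instance, subadditive).
\item[(c)] $\mg$ is a closed real Lie subalgebra of a complex Banach algebra all of whose irreducible representations are finite-dimensional.
\item[(d)] $\mg$ is a closed real Lie subalgebra of a Banach ideal of compact operators on a complex Banach space.
\end{enumerate}
\end{theorem}

\noindent
Case (a) contains the solvable and the quasinilpotent Lie algebras, and all Lie algebras in which the sum of the solvable ideals is dense. Case (c) contains the closed Lie subalgebras of $\mathfrak{gl}_n(B)$ for each commutative Banach algebra $B$. Case (d) contains the closed Lie subalgebras of the Schatten classes. In each case, \SC\ implies that the exponential map of every connected Banach--Lie group with Lie algebra $\mg$ is a covering map. We also prove that an arbitrary $\mg$ is exponential if the spectral condition holds on $\mg+i[\mg,\mg]$ (Corollary~\ref{cor:tube}).

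We do not solve the problem for all Banach--Lie algebras. What is left by Theorem~\ref{thm:red} is the case $\ms(\mg)=\{0\}$, and we do not know whether a nonzero Lie algebra with this property can satisfy \SC.

\medskip
The proof of Theorem~\ref{thm:red} concerns the equation
\begin{equation}\label{eq:intro}
\dot Z=F(\ad_Z)(\psi)\qquad\text{with}\qquad F(\lambda):=\frac{\lambda}{1-\e^{-\lambda}},
\end{equation}
which describes the logarithm of a curve with left logarithmic derivative $\psi$. Under \SC, the right side is defined on all of $\mg$, but we have no bound for it on bounded sets. We exclude blow-up as follows:
\begin{itemize}
\item Let $\psi=\zeta\phi$ with $\zeta\in\CC$ and $\phi$ a curve in $\ms(\mg)$, and scale the initial value $X$ to $\tau X$. For small $\tau$, the BCDH formula for the product integral (confer Sect.~4.1 in \cite{HAN}, and \cite{MAG} for its origin) shows that the solution is an entire function of $\zeta$. This step is a relative version of Wojty\'nski's theorem.
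\item For large $\tau$ that formula is not available, because $\ad_Z$ need not be a function of $\e^{\ad_Z}$. However, \SC\ implies that the Taylor coefficients with respect to $\zeta$ are holomorphic in $\tau$ near the whole real axis. Hartogs' lemma carries the infinite radius of convergence from small $\tau$ to $\tau=1$.
\item A Lax equation then shows that global solvability of \eqref{eq:intro} depends only on the data modulo $\ms(\mg)$.
\end{itemize}
The constancy of spectral radii along a radical also answers a question on associative algebras. A two-sided ideal $I$ of a complex Banach algebra is an \emph{Engel ideal} if $\|(\ad_a|_I)^n\|^{1/n}\to0$ holds for each $a\in I$. Shulman and Turovskii asked whether there is always a largest one (Problem~5.35 in \cite{STV}).

\begin{theorem}\label{thm:engel}
In every complex Banach algebra, the closure of the sum of all Engel ideals is an Engel ideal.
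\end{theorem}

The paper is organized as follows. Sect.~\ref{sec:pre} fixes the notation and collects the facts on spectra and subharmonic functions that we need. In Sect.~\ref{sec:res}, we discuss the Lax equation and the spectral radical. Theorem~\ref{thm:red} is proven in Sect.~\ref{sec:bcdh}, Theorem~\ref{thm:classes} in Sect.~\ref{sec:app}, and Theorem~\ref{thm:engel} in Sect.~\ref{sec:engel}.

\section{Preliminaries}\label{sec:pre}
In this section, we recall some standard facts, and express exponentiality in terms of \eqref{eq:intro}.

\subsection{Conventions}
Throughout, $\mg$ is a real Banach--Lie algebra. We norm $\mg_\CC$ such that $\|[Z,W]\|\le\|Z\|\cdot\|W\|$ holds. Quotients are always taken by closed ideals, and $[\mg,\mg]$ denotes the linear span of the commutators. The algebra of bounded operators on a Banach space $E$ is denoted by $\End(E)$. For an element $a$ of a complex Banach algebra, $\Spec(a)$ is its spectrum and $\rho(a)$ its spectral radius.

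For $K\subseteq\CC$ compact, $\widehat K$ denotes the union of $K$ with the bounded components of $\CC\setminus K$. Equivalently, $\widehat K$ consists of all $\lambda$ with $|p(\lambda)|\le\max_K|p|$ for each polynomial $p$. We write $\hs(Z)$ for the hull of $\sigma(Z)$. The constant $-\infty$ counts as a subharmonic function.

\subsection{Spectra and Subharmonic Functions}
We use the following facts, confer \cite{AUP,RAN}:
\begin{itemize}
\item[(F1)] Let $S\in\End(E)$ leave the closed subspace $E_0$ invariant. The spectra of the induced operators on $E_0$ and $E/E_0$ lie in the hull of $\Spec(S)$, and their union contains $\Spec(S)$. If $f$ is holomorphic near that hull, then $f(S)$ leaves $E_0$ invariant.
\item[(F2)] The spectral radius is upper semicontinuous. If $\zeta\mapsto a(\zeta)$ is holomorphic, then $\rho(a(\zeta))$ and $\log\rho(a(\zeta))$ are subharmonic (Vesentini's theorem).
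\item[(F3)] A subharmonic function $u$ on $\CC$ is constant if it is bounded above (Liouville). It is also constant if it is bounded above on $\RR$ with $\limsup_{\zeta\to\infty}u(\zeta)/|\zeta|\le0$ (Phragm\'en--Lindel\"of), or if it equals $-\infty$ on $\RR$.
\item[(F4)] If $u\ge0$ is subharmonic on $\CC$, then $\max_{|\zeta|\le R}u(\zeta)$ is a convex function of $\log R$. In particular, it is continuous in $R>0$.
\end{itemize}

\begin{lemma}\label{lem:perm}
Let $\mg$ satisfy \SC. Then $\hs(X)\cap i\RR\subseteq\{0\}$ holds for each $X\in\mg$. All closed subalgebras and all quotients of $\mg$ satisfy \SC, and the finite-dimensional ones are solvable.
\end{lemma}
\begin{proof}
The rays $\pm i(0,\infty)$ are connected, unbounded and disjoint from $\sigma(X)$, hence disjoint from $\hs(X)$. Permanence of \SC\ follows from (F1). Finally, the compact part of a Cartan decomposition of a nonzero real semisimple Lie algebra contains an element whose adjoint operator has a nonzero imaginary eigenvalue. Thus, \SC\ forces the Levi factor to vanish.
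\end{proof}

\noindent
We need Hartogs' lemma in the following form.

\begin{lemma}\label{lem:hartogs}
Let $T\subseteq\CC$ be open and connected, and let $w_k$ $(k\ge1)$ be holomorphic maps from $T$ to a Banach space, such that the functions $\|w_k\|^{1/k}$ are locally uniformly bounded. If these functions converge to zero pointwise on a nonempty open subset, then they converge to zero at each point of $T$.
\end{lemma}
\begin{proof}
The functions $u_k:=\frac1k\log\|w_k\|$ are subharmonic and locally uniformly bounded above. Suppose that a subsequence is bounded below at some point of $T$. By the compactness theorem for subharmonic functions (Theorem~4.1.9 in \cite{HOR}), a further subsequence converges in $L^1_{\mathrm{loc}}(T)$. Passing to a subsequence again, it converges almost everywhere to a finite limit. This contradicts that $u_k\to-\infty$ holds on a nonempty open set.
\end{proof}

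\subsection{The Equation for the Logarithm}
For $Z\in\mg_\CC$, we set
\[
\kappa(Z):=\int_0^1\e^{-u\,\ad_Z}\,\dd u .
\]
The function $F$ in \eqref{eq:intro} is holomorphic off $\Pi:=2\pi i\,(\ZZ\setminus\{0\})$. The operator $\kappa(Z)$ is invertible if and only if $\sigma(Z)\cap\Pi=\emptyset$, and then its inverse is $F(\ad_Z)$. Hence, \SC\ holds if and only if $\kappa(X)$ is invertible for all $X\in\mg$. In a Banach--Lie group, $\kappa(X)$ is the left trivialized differential of $\exp$ at $X$, so that each exponential Lie algebra satisfies \SC.

For a $C^1$-curve $Z$ in $\mg_\CC$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
\partial_t\,\e^{\ad_Z}=\e^{\ad_Z}\circ\ad_{\kappa(Z)(\dot Z)} .
\end{equation}
It yields the Maurer--Cartan equation without reference to a group.

\begin{lemma}\label{lem:mc}
Let $Z(t,s)\in\mg$ be of class $C^1$, such that $\partial_s\partial_tZ=\partial_t\partial_sZ$ exists and is continuous. Then, $\alpha:=\kappa(Z)(\partial_tZ)$ and $\beta:=\kappa(Z)(\partial_sZ)$ satisfy
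\[
\partial_t\beta-\partial_s\alpha+[\alpha,\beta]=0 .
\]
\end{lemma}
\begin{proof}
Define $\alpha_u$ and $\beta_u$ in the same way, with $uZ$ in place of $Z$. Their derivatives with respect to $u$ are $\alpha_u'=\e^{-u\,\ad_Z}(\partial_tZ)$ and $\beta_u'=\e^{-u\,\ad_Z}(\partial_sZ)$. By \eqref{eq:duh}, we have $\partial_t\e^{-u\,\ad_Z}=-\ad_{\alpha_u}\circ\e^{-u\,\ad_Z}$, and likewise for $\partial_s$. Therefore,
\[
\partial_u\big(\partial_t\beta_u-\partial_s\alpha_u+[\alpha_u,\beta_u]\big)
=-[\alpha_u,\beta_u']+[\beta_u,\alpha_u']+[\alpha_u',\beta_u]+[\alpha_u,\beta_u']=0 .
\]
Since $\alpha_0=\beta_0=0$, the claim follows for $u=1$.
\end{proof}

\noindent
Assume \SC, and let $X\in\mg$ and $\psi\in C^0([0,1],\mg)$. We say that the pair $(X,\psi)$ is \emph{admissible} if
\begin{equation}\label{eq:log}
\dot Z=F(\ad_Z)(\psi),\qquad Z(0)=X
\end{equation}
has a solution in $C^1([0,1],\mg)$. Solutions are unique, because $Z\mapsto F(\ad_Z)$ is real analytic.

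\begin{lemma}\label{lem:exp}
Let $\mg$ satisfy \SC. Then, $\mg$ is exponential if and only if all pairs are admissible.
\end{lemma}
\begin{proof}
Assume that $\exp\colon\mg\to G$ is a diffeomorphism. There exists a $C^1$-curve $\gamma\colon[0,1]\to G$ with $\gamma(0)=\exp(X)$ and left logarithmic derivative $\psi$, and $\exp^{-1}\circ\,\gamma$ solves \eqref{eq:log}.

Conversely, assume that all pairs are admissible. Set $X*Y:=Z(1)$, where $Z$ solves \eqref{eq:log} for the constant curve $\psi=Y$. By analytic dependence on initial values and parameters, $*\colon\mg\times\mg\to\mg$ is real analytic. Near $(0,0)$ it is the product of the local BCDH group of $\mg$, whose left invariant vector fields are $Z\mapsto F(\ad_Z)(Y)$. The identity theorem thus shows that $*$ is associative. Moreover, $F(\ad_{sX})(X)=X$ implies $(sX)*(tX)=(s+t)X$ for all $s,t\in\RR$. Hence, $(\mg,*)$ is a Banach--Lie group with Lie algebra $\mg$ and exponential map $\id_\mg$.
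\end{proof}

\section{Preliminary Results}\label{sec:res}
In this section, we show that admissibility can be tested modulo certain ideals, and we derive the basic properties of the spectral radical.

\subsection{The Lax Equation and Complete Ideals}
Throughout this subsection, $\mg$ satisfies \SC. If $\mn$ is a closed ideal, then $\kappa(Z)$ leaves $\mn$ invariant and induces $\kappa(Z+\mn)$ on $\mg/\mn$. Consequently, solutions to \eqref{eq:log} project to solutions in $\mg/\mn$.

\begin{definition}
A closed ideal $\mn\subseteq\mg$ is said to be complete if $(X,\phi)$ is admissible for all $X\in\mg$ and $\phi\in C^0([0,1],\mn)$.
\end{definition}

\begin{lemma}\label{lem:lax}
Let $\mn$ be a complete ideal, and let $(X,\psi)$ be admissible. Then, $(X,\psi+\chi)$ is admissible for each $\chi\in C^0([0,1],\mn)$.
\end{lemma}
\begin{proof}
Let $Z_0$ solve \eqref{eq:log}, and set $\psi_s:=\psi+s\chi$ for $s\in[0,1]$. Let $\beta(\cdot,s)$ be the solution to the linear equation
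\begin{equation}\label{eq:beta}
\partial_t\beta=[\beta,\psi_s]+\chi,\qquad\beta(0,s)=0
\end{equation}
in the Banach space $\mn$. Both $\beta$ and $\partial_t\beta$ are continuous on $[0,1]^2$. Since $\mn$ is complete, for each $t\in[0,1]$ the problem
\[
\partial_sZ=F(\ad_Z)(\beta),\qquad Z(t,0)=Z_0(t)
\]
has a solution $Z(t,\cdot)$ on $[0,1]$. We have $Z(0,s)=X$ for all $s$. By differentiable dependence on the parameter $t$, the map $Z$ fulfills the assumptions in Lemma~\ref{lem:mc}. For $\alpha:=\kappa(Z)(\partial_tZ)$, that lemma and \eqref{eq:beta} yield
\[
\partial_s(\alpha-\psi_s)=\partial_t\beta+[\alpha,\beta]-\chi=[\alpha-\psi_s,\beta].
\]
For fixed $t$, this is a Lax equation for $\alpha-\psi_s$, with initial value zero at $s=0$. Uniqueness gives $\alpha(\cdot,s)=\psi_s$. Thus, $Z(\cdot,1)$ solves \eqref{eq:log} for the pair $(X,\psi+\chi)$.
\end{proof}

\begin{proposition}\label{prop:complete}
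The following assertions hold:
\begin{enumerate}
\item[1)] Let $\mn\subseteq\mm$ be closed ideals, with $\mn$ complete. Then, $\mm$ is complete in $\mg$ if and only if $\mm/\mn$ is complete in $\mg/\mn$. In particular, $\mg$ is exponential if and only if $\mg/\mn$ is exponential.
\item[2)] There exists a largest complete ideal.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Continuous curves in a quotient of Banach spaces have continuous lifts. Hence, if $\mm$ is complete, then so is $\mm/\mn$: we lift the data and project the solution.

Conversely, let $\mm/\mn$ be complete, $X\in\mg$, and $\phi\in C^0([0,1],\mm)$. The projected pair has a solution in $\mg/\mn$. Lifting its derivative and integrating, we obtain a lift $Z_0\in C^1([0,1],\mg)$ of this solution with $Z_0(0)=X$. Set $\psi:=\kappa(Z_0)(\dot Z_0)$. Then, $(X,\psi)$ is admissible, and $\phi-\psi$ takes values in $\mn$. Lemma~\ref{lem:lax} shows that $(X,\phi)$ is admissible. The last statement is the case $\mm=\mg$, by Lemma~\ref{lem:exp}.

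2) Let $\mm$ be the closure of the sum of all complete ideals, $X\in\mg$, and $\phi\in C^0([0,1],\mm)$. The map $Z\mapsto F(\ad_Z)$ is bounded and Lipschitz on a ball around $X$. Hence, there exists $\varepsilon>0$ such that $(X,\psi)$ is admissible whenever $\|\psi\|_\infty<\varepsilon$. Approximating $\phi$ by a piecewise affine curve, we can write
\[
\phi=\psi+\chi_1+\dots+\chi_k\qquad\text{with}\qquad\|\psi\|_\infty<\varepsilon,
\]
where each $\chi_j$ is a continuous curve in some complete ideal. We now apply Lemma~\ref{lem:lax} $k$ times.
\end{proof}

\subsection{The Spectral Radical}
The next lemma concerns the set \eqref{eq:rad}, and does not require \SC.

\begin{lemma}\label{lem:rad}
The following assertions hold:
\begin{enumerate}
\item[1)] $\ms(\mg)$ is a closed ideal.
\item[2)] An element $V\in\mg$ belongs to $\ms(\mg)$ if $\RR\ni t\mapsto r(X+tV)$ is bounded for each $X\in\mg$.
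\item[3)] We have $\hs(\tau X+W)=\tau\cdot\hs(X)$ for all $X\in\mg$, $\tau\in\CC$, and $W\in\ms(\mg)_\CC$.
\item[4)] $\ms(\mg)$ contains each abelian ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Clearly, $\ms(\mg)$ is a linear subspace. If $\ms(\mg)\ni V_k\to V$, then upper semicontinuity gives $r(X+tV)\ge r(X)$ for all $X$ and $t$. Replacing $(X,t)$ by $(X+tV,-t)$, we get equality. So, $\ms(\mg)$ is closed. It is invariant under the automorphisms $\e^{t\,\ad_Y}$, because $r$ is. Differentiation at $t=0$ shows that it is an ideal.

2) The case $X=0$ gives $r(V)=0$. By (F2), the function $u(\zeta):=r(X+\zeta V)$ is subharmonic, and $u(\zeta)/|\zeta|=r(V+X/\zeta)$ tends to zero for $\zeta\to\infty$. Since $u$ is bounded on $\RR$, (F3) yields
\begin{equation}\label{eq:const}
r(X+\zeta V)=r(X)\qquad\quad\forall\,X\in\mg,\ \zeta\in\CC .
\end{equation}

3) Let $X\in\mg$ and $V\in\ms(\mg)$. For each polynomial $p$, the subharmonic function $\zeta\mapsto\rho(p(\ad_{X+\zeta V}))$ is bounded by \eqref{eq:const}, hence constant. This shows $\hs(X+\zeta V)=\hs(X)$. For $V_1,V_2\in\ms(\mg)$, we obtain $\hs(X+V_1+iV_2)=\hs(X+V_1)=\hs(X)$. This is the claim for $\tau=1$. The case $\tau\ne0$ follows by scaling, and the case $\tau=0$ by taking $X=0$.

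4) Let $\mathfrak a$ be an abelian ideal, which we can assume to be closed, and let $V\in\mathfrak a$. The operators $\ad_{X+tV}$ and $\ad_X$ agree on $\mathfrak a_\CC$ and on $\mg_\CC/\mathfrak a_\CC$. Thus, $\sigma(X+tV)\subseteq\hs(X)$ holds by (F1), and Part 2) applies.
\end{proof}

\section{A Global BCDH Expansion}\label{sec:bcdh}
In this section, we prove the following proposition, and derive Theorem~\ref{thm:red} from it. No smallness condition is imposed on $X$ or $\phi$.

\begin{proposition}\label{prop:main}
Let $\mg$ satisfy \SC, and let $X\in\mg$ and $\phi\in C^0([0,1],\ms(\mg))$. Then, there exist $w_k\in C^0([0,1],\ms(\mg)_\CC)$ with $\|w_k\|_\infty^{1/k}\to0$, such that for each $\zeta\in\CC$ the curve $Z=X+\sum_{k\ge1}\zeta^kw_k$ solves
\[
\dot Z=F(\ad_Z)(\zeta\phi),\qquad Z(0)=X .
\]
In particular, the ideal $\ms(\mg)$ is complete.
\end{proposition}

\noindent
We first discuss the consequences, and give the proof in Sect.~\ref{sec:proof}.

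\subsection{Some Consequences}
\begin{proof}[Proof of Theorem~\ref{thm:red}]
Part 1) follows from Proposition~\ref{prop:main} and Proposition~\ref{prop:complete}.1). For Part 2), let $\mn$ be the largest complete ideal, and set $\mh:=\mg/\mn$. Then, $\mh$ satisfies \SC\ by Lemma~\ref{lem:perm}, and is not exponential by Proposition~\ref{prop:complete}.1). The ideal $\ms(\mh)$ is complete in $\mh$ by Proposition~\ref{prop:main}. Its preimage in $\mg$ is therefore complete, hence equals $\mn$. This shows $\ms(\mh)=\{0\}$.
\end{proof}

\begin{corollary}\label{cor:comm}
If $\mg$ satisfies \SC\ and $[\mg,\mg]\subseteq\ms(\mg)$, then $\mg$ is exponential.
\end{corollary}
\begin{proof}
The quotient $\mg/\ms(\mg)$ is abelian, hence exponential.
\end{proof}

\noindent
The two hypotheses in Corollary~\ref{cor:comm} amount to a single spectral condition.

\begin{corollary}\label{cor:tube}
The following assertions are equivalent, and imply that $\mg$ is exponential:
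\begin{enumerate}
\item[a)] $\mg$ satisfies \SC, and $[\mg,\mg]\subseteq\ms(\mg)$.
\item[b)] $\sigma(Z)\cap i\RR\subseteq\{0\}$ holds for each $Z\in\mg+i[\mg,\mg]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:rad}.3) and Lemma~\ref{lem:perm} show that a) implies b). Assume b), and let $X\in\mg$ and $V\in[\mg,\mg]$. Choose a conformal map $\theta$ from $\CC\setminus i[1,\infty)$ onto the unit disc. The function $\zeta\mapsto\rho(\theta(\ad_{X+\zeta V}))$ is subharmonic on $\CC$ with values in $[0,1)$, so it equals a constant $c<1$. All spectra $\sigma(X+\zeta V)$ thus lie in the compact set $\{|\theta|\le c\}$. Lemma~\ref{lem:rad}.2) gives $V\in\ms(\mg)$.
\end{proof}

\subsection{The Proof of Proposition~\ref{prop:main}}\label{sec:proof}
We set $\Sigma:=\hs(X)$, $\mn:=\ms(\mg)_\CC$, and $\mathcal B:=C^0([0,1],\mn)$. The set
\[
\{\tau\in\CC\mid\tau\Sigma\cap\Pi=\emptyset\}
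\]
is open, and contains $\RR$ by Lemma~\ref{lem:perm}. Let $T$ be its connected component that contains $\RR$.

\medskip\noindent
\textbf{Step 1: The Taylor coefficients.}
For $\tau\in T$ and $W\in\mn$, the function $F$ is holomorphic near $\hs(\tau X+W)=\tau\Sigma$, by Lemma~\ref{lem:rad}.3). Thus, $F(\ad_{\tau X+W})$ is defined and holomorphic on \emph{all} of $T\times\mn$, and leaves $\mn$ invariant by (F1). We obtain a holomorphic map
\[
\Gamma\colon T\times\CC\times\mathcal B\to\mathcal B,\qquad
\Gamma(\tau,\zeta,w)(t):=w(t)-\zeta\int_0^tF(\ad_{\tau X+w(s)})(\phi(s))\,\dd s ,
\]
with $\Gamma(\tau,0,w)=w$. By the implicit function theorem, near each point of $T\times\{0\}$ the equation $\Gamma=0$ has a unique holomorphic solution germ
\begin{equation}\label{eq:series}
w(\tau,\zeta)=\sum_{k\ge1}\zeta^k\,w_k(\tau).
\end{equation}
By uniqueness, the coefficients define holomorphic maps $w_k\colon T\to\mathcal B$. By Cauchy's estimates, the functions $\|w_k\|^{1/k}$ are locally uniformly bounded.

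\medskip\noindent
\textbf{Step 2: Small $\tau$.}
Fix $\tau\in\CC$ with $|\tau|\cdot\|X\|<1/5$. Then, $\tau\in T$, and
\begin{equation}\label{eq:quarter}
|\e^\lambda-1|\le\e^{1/5}-1<\tfrac14\qquad\quad\forall\,\lambda\in\tau\Sigma .
\end{equation}
We claim that \eqref{eq:series} converges for all $\zeta\in\CC$.

Let $A_\zeta\colon[0,1]\to\End(\mg_\CC)$ be the solution to the linear equation
\[
\dot A_\zeta=\zeta\cdot A_\zeta\circ\ad_\phi,\qquad A_\zeta(0)=\e^{\tau\,\ad_X}.
\]
Then, $\zeta\mapsto A_\zeta$ is an entire map into the Banach algebra $C^0([0,1],\End(\mg_\CC))$. In this algebra, the spectrum of $A_\zeta$ is the union of the spectra of the operators $A_\zeta(t)$. For $\zeta$ near zero, \eqref{eq:duh} shows that
\begin{equation}\label{eq:A}
\e^{\ad_{\tau X+w(\tau,\zeta)}}=A_\zeta .
\end{equation}
The function $\Psi(z):=z\log(z)/(z-1)$ is holomorphic for $|z-1|<1$, and we have $\Psi(\e^\lambda)=F(\lambda)$ for $|\lambda|<1/2$. For $\zeta$ near zero, we thus obtain the BCDH formula
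\begin{equation}\label{eq:bcdh}
w(\tau,\zeta)(t)=\zeta\int_0^t\Psi(A_\zeta(s))(\phi(s))\,\dd s .
\end{equation}
We consider
\[
M(R):=\max_{|\zeta|\le R}\rho(A_\zeta-\id)\qquad\quad\forall\,R>0 .
\]
This function is continuous by (F2) and (F4). For small $R$, we have $M(R)\le1/4$ by \eqref{eq:quarter} and \eqref{eq:A}.

Assume now that $M(R)<1$ holds for some $R>0$. Then, the right side of \eqref{eq:bcdh} extends $w(\tau,\cdot)$ to a holomorphic map from $\{|\zeta|<R\}$ to $C^0([0,1],\mg_\CC)$. By the identity theorem, this extension takes values in the closed subspace $\mathcal B$, and satisfies \eqref{eq:A}. Lemma~\ref{lem:rad}.3) therefore gives
\[
\Spec(A_\zeta(t))\subseteq\e^{\tau\Sigma}\qquad\quad\forall\,|\zeta|<R,\ t\in[0,1].
\]
By \eqref{eq:quarter}, we have $M(R')\le1/4$ for all $R'<R$, hence $M(R)\le1/4$ by continuity.

We have shown that $M$ takes no value in $(1/4,1)$. Consequently, $M\le1/4$ holds everywhere, and \eqref{eq:bcdh} extends $w(\tau,\cdot)$ to an entire map. This proves the claim.

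\medskip\noindent
\textbf{Step 3: The passage to $\tau=1$.}
By Step 2, we have $\|w_k(\tau)\|^{1/k}\to0$ for all $\tau$ near zero. Lemma~\ref{lem:hartogs} shows that this also holds at $1\in T$. Hence, $w(1,\cdot)$ is an entire map into $\mathcal B$. Since $\Gamma(1,\cdot,\cdot)$ is holomorphic on all of $\CC\times\mathcal B$, the identity theorem yields $\Gamma(1,\zeta,w(1,\zeta))=0$ for each $\zeta\in\CC$. This is the first assertion, with $w_k:=w_k(1)$.

For $\zeta=1$, the complex conjugate of $Z$ solves the same initial value problem as $Z$. Thus, $Z$ takes values in $\mg$, and $(X,\phi)$ is admissible.\hfill$\square$

\section{The Dixmier--Saito Theorem}\label{sec:app}
In this section, we prove Theorem~\ref{thm:classes}. Necessity of \SC\ was observed in Sect.~\ref{sec:pre}, so we assume throughout that $\mg$ satisfies \SC.

In case (a), each nonzero quotient has a nonzero spectral radical, by \eqref{eq:rad} and Lemma~\ref{lem:rad}.4). Hence, $\mg$ is exponential by Theorem~\ref{thm:red}.2). In the remaining cases, we show that $[\mg,\mg]\subseteq\ms(\mg)$ holds, and then Corollary~\ref{cor:comm} applies.

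\subsection{Uniformly Continuous Spectral Radius}
\begin{lemma}\label{lem:semi}
Let $\mathsf p$ be a continuous seminorm on $\mg$ that is invariant under $\e^{\ad_X}$ for each $X\in\mg$. Then, $\mathsf p$ vanishes on $[\mg,\mg]$.
\end{lemma}
\begin{proof}
Let $X,Y\in\mg$, and let $f$ be a real linear functional with $|f|\le\mathsf p$, extended complex linearly to $\mg_\CC$. By the Hahn--Banach theorem, it suffices to show $f([X,Y])=0$.

The entire function $h(t):=f(\e^{t\,\ad_X}(Y))$ is bounded on $\RR$. Its Laplace transforms
\[
H_\pm(\mu):=\int_0^{\pm\infty}\e^{-\mu t}h(t)\,\dd t
\]
are holomorphic on the half-planes $\CC_\pm:=\{\pm\mathrm{Re}\,\mu>0\}$. For $\pm\mathrm{Re}\,\mu>\|X\|$, they agree with $H(\mu):=f((\mu-\ad_X)^{-1}(Y))$. Around each nonzero imaginary point we choose an open disc that is disjoint from $\sigma(X)$, and we let $U$ be the union of these discs with $\{|\mu|>\|X\|\}$. Both sets $U\cap\CC_\pm$ are connected, so $H=H_\pm$ holds there. Consequently, the Laurent series
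\[
H(\mu)=\sum_{n\ge0}h^{(n)}(0)\,\mu^{-n-1}
\]
extends holomorphically to $\CC\setminus\{0\}$. This gives $|h^{(n)}(0)|^{1/n}\to0$, i.e., $h$ has exponential type zero. By (F3) applied to $\log|h|$, the function $h$ is constant. Thus, $f([X,Y])=h'(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}.(b)]
We define
\[
\mathsf p(V):=\sup_{X\in\mg}|r(X+V)-r(X)|\qquad\quad\forall\,V\in\mg .
\]
This function is subadditive. It is absolutely homogeneous and invariant under automorphisms, because $r$ is. By uniform continuity, it is bounded near zero, so it is a continuous seminorm. Its kernel is $\ms(\mg)$, and Lemma~\ref{lem:semi} gives $[\mg,\mg]\subseteq\ms(\mg)$. Finally, if $r$ is subadditive, then $|r(X)-r(Y)|\le r(X-Y)\le\|X-Y\|$ holds, so that $r$ is uniformly continuous.
\end{proof}

\subsection{Finite-Dimensional Irreducible Representations}
\begin{proof}[Proof of Theorem~\ref{thm:classes}.(c)]
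Let $\mathcal A\supseteq\mg$ be the given Banach algebra. Since $\ad_X$ is the restriction of the difference of two commuting multiplication operators, we have
\begin{equation}\label{eq:two}
r(X)\le2\rho(X)\qquad\quad\forall\,X\in\mg .
\end{equation}
Let $\pi$ be an irreducible representation of $\mathcal A$. It is continuous, so $\pi(\mg)$ is a finite-dimensional quotient of $\mg$, hence solvable by Lemma~\ref{lem:perm}. By Lie's theorem, $\pi(\mg)$ is triangular in a suitable basis. This gives $\rho(\pi(X+V))=\rho(\pi(X))$ for all $X\in\mg$ and $V\in[\mg,\mg]$. The spectral radius in $\mathcal A$ is the supremum of the spectral radii in the irreducible representations \cite{AUP}. Thus, $r(X+tV)\le2\rho(X+tV)=2\rho(X)$ holds for all $t\in\RR$, and Lemma~\ref{lem:rad}.2) yields $V\in\ms(\mg)$.
\end{proof}

\begin{example}\label{ex:volterra}
Let $\mathcal V$ be the algebra of all compact operators on $L^2[0,1]$ that leave each subspace $L^2[0,t]$ invariant. Its elements are quasinilpotent \cite{RIN}. Let $M_f$ denote the multiplication by $f$, and set
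\[
\mg:=\{(1+i)M_f+V\mid f\in C^0([0,1],\RR),\ V\in\mathcal V\}.
\]
This is a closed real Lie subalgebra of the Banach algebra $\{M_f\mid f\in C^0([0,1],\CC)\}+\mathcal V$, which is commutative modulo its radical $\mathcal V$. The spectrum of each $X\in\mg$ lies on the line $(1+i)\RR$, so that $\sigma(X)\subseteq(1+i)\RR\cup(1-i)\RR$. Hence, $\mg$ is exponential. It is not solvable, as $\mathcal V$ contains the strictly triangular matrices of each size. It is not quasinilpotent, as $1+i$ is an eigenvalue of $\ad_{(1+i)M_f}$ if $f=1$ holds near $0$ and $f=0$ holds near $1$.
\end{example}

\subsection{Compact Operators}
Let $E$ be a complex Banach space. By a Banach ideal of compact operators we mean a two-sided ideal $\mathcal J\subseteq\End(E)$ of compact operators, with a complete norm such that $\|S\|\le\|S\|_{\mathcal J}$ and $\|aSb\|_{\mathcal J}\le\|a\|\cdot\|S\|_{\mathcal J}\cdot\|b\|$ hold. We use two published results. The first is due to Shulman and Turovskii \cite{TS,STJ}, and the second to Ringrose \cite{RIN}.

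\begin{cited}\label{thm:ST}
If a Lie algebra of compact operators on an infinite-dimensional complex Banach space has a nonzero ideal that consists of quasinilpotent operators, then it has a nontrivial closed invariant subspace.
\end{cited}

\begin{cited}\label{thm:ring}
Let a compact operator leave invariant a maximal chain of closed subspaces. Then, its nonzero eigenvalues are the nonzero scalars by which it acts on the one-dimensional gaps of the chain.
\end{cited}

\noindent
Let $\mg\subseteq\mathcal J$ be a closed real Lie subalgebra that satisfies \SC. We denote by $\mf$ the ideal of all operators of finite rank in $\mg$, and by $\overline\mf$ its closure.

\begin{lemma}\label{lem:finite}
The following assertions hold:
\begin{enumerate}
\item[1)] The complex span of $[\mf,\mf]$ consists of nilpotent operators.
\item[2)] The quotient $\mg/\overline\mf$ is quasinilpotent.
\end{enumerate}
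\end{lemma}
\begin{proof}
1) Finitely many elements of $\mf$ generate a finite-dimensional subalgebra $\mh$, which is solvable by Lemma~\ref{lem:perm}. It maps $E$ into a finite-dimensional subspace $E_0$. By Lie's theorem, each element of the complex span of $[\mh,\mh]$ is nilpotent on $E_0$, hence on $E$.

2) Let $X\in\mg$ and $\varepsilon>0$. The spectrum of $\ad_X$ on $\mathcal J$ lies in the countable compact set $\Spec(X)-\Spec(X)$. By (F1), $\sigma(X)$ lies in the union of this set with its complex conjugate. We can thus choose $c\in(2\varepsilon,3\varepsilon)$ such that $\sigma(X)$ does not meet the circle $\{|\lambda|=c\}$. The corresponding Riesz projections commute with complex conjugation. They yield an $\ad_X$-invariant decomposition $\mg=\mg_1\oplus\mg_2$, where $\mg_1$ belongs to the inside of the circle and $\mg_2$ to the outside.

Since $X$ is compact, it has a Riesz projection $P$ such that $1-P$ has finite rank and $\rho(XP)\le\varepsilon$. For $Y\in\mg_2$ and $n\ge1$, we have
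\[
PYP=\ad_{XP}^{\,n}\big(P\cdot(\ad_X|_{\mg_2})^{-n}(Y)\cdot P\big).
\]
The operator $\ad_{XP}$ has spectral radius at most $2\varepsilon<c$ on $\End(E)$, while $(\ad_X|_{\mg_2})^{-1}$ has spectral radius less than $1/c$. Letting $n\to\infty$, we get $PYP=0$, so that $Y$ has finite rank. Hence, $\mg_1$ maps onto $\mg/\overline\mf$, and $\ad_X$ has spectral radius at most $3\varepsilon$ on this quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}.(d)]
Let $L\subseteq\End(E)$ be the complex span of $\mg$. We choose a chain that is maximal among the chains of closed $L$-invariant subspaces. Let $Q$ be one of its gaps, i.e., the quotient of two consecutive members. The induced representation $\pi$ of $L$ on $Q$ is by compact operators, and has no nontrivial closed invariant subspace. We claim that $\dim Q=1$.

If $Q$ is finite-dimensional, then $\pi(\mg)$ is solvable by Lemma~\ref{lem:perm}, and the claim follows from Lie's theorem. Suppose that $Q$ is infinite-dimensional. By Theorem~\ref{thm:ST}, each ideal of $\pi(L)$ that consists of quasinilpotent operators vanishes. Let $N$ be the complex span of $\pi(\mf)$. We conclude the following:
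\begin{itemize}
\item We have $[N,N]=0$, by Lemma~\ref{lem:finite}.1).
\item For $a\in\pi(L)$ and $b\in N$, the element $[a,b]\in N$ commutes with $b$. It is thus quasinilpotent by the Kleinecke--Shirokov theorem \cite{AUP}. Since $N$ is commutative, the whole ideal $[\pi(L),N]$ consists of quasinilpotent operators, hence vanishes. The range of each element of $N$ is then a finite-dimensional invariant subspace. This shows $N=0$.
\item Consequently, $\pi|_\mg$ factors through $\mg/\overline\mf$. Lemma~\ref{lem:finite}.2) gives $\|\ad_x^n(y)\|^{1/n}\to0$ for all $x,y\in\pi(\mg)$.
\item Suppose that $x\in\pi(\mg)$ has a nonzero eigenvalue, with Riesz projection $P$. The spectra of $x$ on $PQ$ and $(1-P)Q$ are disjoint, so $\ad_x$ is invertible on $(1-P)\End(Q)P$. Moreover, $\ad_x$ commutes with $y\mapsto(1-P)yP$. The previous point therefore forces $(1-P)yP=0$ for each $y\in\pi(\mg)$. Then, $PQ$ is a nonzero finite-dimensional invariant subspace, which is impossible.
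\end{itemize}
Thus, $\pi(\mg)$ consists of quasinilpotent operators. For $x,y\in\pi(\mg)$, the subharmonic function $\log\rho(x+\zeta y)$ equals $-\infty$ on $\RR$, hence on $\CC$. So, $\pi(L)$ consists of quasinilpotent operators, and therefore vanishes. This contradicts that $Q$ has no nontrivial closed invariant subspace.

We have shown that all gaps are one-dimensional, so the chain is maximal among all chains of closed subspaces. Each $V\in[\mg,\mg]$ acts by zero on these gaps. Theorem~\ref{thm:ring} gives $\rho(X+tV)=\rho(X)$ for all $X\in\mg$ and $t\in\RR$. The estimate \eqref{eq:two} also holds in the present situation, because $\mathcal J$ is a Banach $\End(E)$-bimodule. Hence, $V\in\ms(\mg)$ by Lemma~\ref{lem:rad}.2).
\end{proof}

\section{The Largest Engel Ideal}\label{sec:engel}
In this section, we prove Theorem~\ref{thm:engel}. For a complex Banach algebra $B$, we set
\[
q(a):=\rho(\e^{\ad_a})\qquad\quad\forall\,a\in B,
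\]
where $\ad_a$ acts on $B$. We first observe the following.

\begin{lemma}\label{lem:q}
If all irreducible representations of $B$ are one-dimensional, then $q(a+b)\le q(a)\cdot q(b)$ holds for all $a,b\in B$.
\end{lemma}
\begin{proof}
In the unitization $B^1$, the spectrum of an element is the set of values that the characters take on it. For $g\in B^1$ invertible, let $C(g)\in\End(B)$ be the conjugation by $g$. We have $\rho(C(g))\le\rho(g)\cdot\rho(g^{-1})$.

Fix $n\ge1$, and set $g:=\e^{n(a+b)}$ and $v:=\e^{na}\e^{nb}-g$. All characters vanish on $v$. Hence, $g+\zeta v$ has the same spectrum as $g$ for each $\zeta\in\CC$, and in particular is invertible. The subharmonic function $\zeta\mapsto\rho(C(g+\zeta v))$ is thus bounded, hence constant. Comparing $\zeta=0$ with $\zeta=1$, we obtain
\[
q(a+b)^n=\rho\big(\e^{n\,\ad_a}\circ\e^{n\,\ad_b}\big)\le\|\e^{n\,\ad_a}\|\cdot\|\e^{n\,\ad_b}\| .
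\]
The claim follows by taking $n$-th roots and letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engel}]
Let $B$ be the closure of the sum of all Engel ideals. We first verify the assumption in Lemma~\ref{lem:q}, by the density argument which shows that Engel algebras are commutative modulo the radical (confer \cite{STV} for the latter fact).

Let $E$ be an irreducible $B$-module, with its usual Banach module norm. Some Engel ideal $I$ acts nontrivially on $E$. The submodule $\{\xi\mid I\xi=0\}$ is then zero, so that $I\xi=E$ holds for each $\xi\ne0$. Suppose that $\xi,\eta\in E$ are linearly independent. Jacobson's density theorem provides $a_0\in B$ with $a_0\xi=\xi$ and $a_0\eta=0$. We choose $a_1,b\in I$ with $a_1\xi=\xi$ and $b\eta=\xi$, and set $a:=a_1a_0\in I$. Then,
\[
\ad_a^n(b)\,\eta=a^nb\,\eta=\xi\qquad\quad\forall\,n\ge1,
\]
which contradicts $\ad_a^n(b)\to0$. Thus, $E$ is one-dimensional.

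Now, if $a$ belongs to an Engel ideal $I$, then $\ad_a$ maps $B$ into $I$. It is therefore quasinilpotent on $B$, and we have $q(a)=1$. By Lemma~\ref{lem:q}, $q\le1$ holds on the sum of all Engel ideals. For $a$ in this sum and $b\in B$, the same lemma gives
\[
q(b)\le q(a)\cdot q(b-a)\le\e^{2\|b-a\|}.
\]
By density, $q\le1$ holds on $B$. If $\lambda\in\Spec(\ad_b)$, we thus have $\mathrm{Re}(\zeta\lambda)\le\log q(\zeta b)\le0$ for all $\zeta\in\CC$, hence $\lambda=0$. This shows that $B$ is an Engel ideal.
\end{proof}

\end{document}
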